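\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\GCD}{\operatorname{GCD}}

\title{Ehrhart quasi-polynomials of almost integral polytopes and their faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Vries and Yoshinaga characterized centrally symmetric lattice polytopes and
lattice zonotopes by coincidences among the constituents of the Ehrhart
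quasi-polynomials of their rational translates. We give a short,
self-contained proof of both characterizations. It rests on one observation:
the numbers of lattice points in small translates of a polytope determine the
number of lattice points on each face. The same argument extends the
characterization of zonotopes to rational polytopes.
\end{abstract}

\section{Introduction}

A polytope $P\subset\R^d$ is a \emph{lattice polytope} if its vertices lie in
$\Z^d$, and \emph{rational} if they lie in $\Q^d$. A translate of a lattice
polytope by a rational vector is \emph{almost integral}. For rational $P$,
Ehrhart's theorem says that $L_P(t)=\#(tP\cap\Z^d)$, $t\in\Z_{>0}$, is a
quasi-polynomial. That is, there are a \emph{period} $\rho\geq1$ and
polynomials $f_k$ $(k\in\Z)$, the \emph{constituents}, such that
$L_P(t)=f_k(t)$ whenever $t\equiv k\pmod\rho$. The constituents do not depend
on the choice of $\rho$, and which of them coincide reflects the shape of $P$.

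\begin{example}
Let $c=(\frac13,\frac13)$. For the triangle $c+\conv\{0,e_1,e_2\}$ we have
$f_1=\binom t2$ and $f_2=\binom{t+1}2$. For the square $c+[0,1]^2$ we have
$f_1=f_2=t^2$. The octahedron
$(\frac15,\frac15,\frac15)+\conv\{\pm e_1,\pm e_2,\pm e_3\}$ has period $5$,
and $f_1=f_4\neq f_2=f_3$ \cite[Example 5.3]{dvy}.
\end{example}

\begin{definition}[\cite{dvy}]
A quasi-polynomial with period $\rho$ is \emph{symmetric} if $f_{-k}=f_k$ for
all $k$. It has the \emph{$\GCD$-property} if $f_k$ depends only on
$\GCD(k,\rho)$.
\end{definition}

The main results of de Vries and Yoshinaga \cite[Theorems 4.2 and 5.5]{dvy}
are the following equivalences, for a lattice polytope $P\subset\R^d$ of any
dimension:
\[
\begin{array}{lcl}
P\text{ is centrally symmetric}&\Longleftrightarrow&
L_{c+P}\text{ is symmetric for all }c\in\Q^d,\\[2pt]
P\text{ is a zonotope}&\Longleftrightarrow&
L_{c+P}\text{ has the $\GCD$-property for all }c\in\Q^d.
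\end{array}
\]
Their proof of the first uses generic perturbations and Minkowski's uniqueness
theorem. Their proof of the second uses a formula of Ardila, Beck and
McWhirter \cite{abm} and McMullen's theorem on polytopes with centrally
symmetric faces \cite{mc70}. It distinguishes three cases, the last of which
needs a parity count along a belt of facets.

The first equivalence was extended to rational polytopes by Higashitani, Murai
and Yoshinaga \cite{hmy}. It also follows from the theorem that the function
$x\mapsto\#((x+P)\cap\Z^d)$ determines $P$ up to translation, due to Alhajjar
\cite{alh} and to \cite{hmy}, and proved for convex bodies by Freyer and
Hofst\"atter \cite{fh}. The closest precedent for our method is the use of
jumps of this function to count the lattice points on a generically translated
facet or in a projection; see \cite{hmy} and \cite[\S2.1]{fh}. For the second
equivalence we know of no proof other than the original one.

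Our proof applies the Euler characteristic to the same function. This recovers
the number of lattice points on \emph{every} face in one step, with no
genericity assumption (Proposition \ref{prop:faces}). The first equivalence
follows by looking at edges. For the second, the Chinese remainder theorem
gives a multiplier that reverses $c$ and fixes a small perturbation of it. The
first equivalence then applies to every face, so $P$ is a zonotope. There is no
case distinction, and the results of Minkowski, McMullen and
Ardila--Beck--McWhirter mentioned above are not needed. The classical lemmas
that we use are proved along the way.

In \S\ref{sec:count} we count lattice points in translates of centrally
symmetric polytopes and of zonotopes. In \S\ref{sec:tlpe} we relate such
counts to constituents and to faces. The two characterizations are proved in
\S\ref{sec:symm} and \S\ref{sec:zono}. In \S\ref{sec:disc} we answer
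\cite[Problem 6.7(2)]{dvy} on rational polytopes.

We will use the $\GCD$-property in the following form.

\begin{remark}\label{rem:units}
By the Chinese remainder theorem, a unit modulo $\rho$ lifts to a unit modulo
any multiple of $\rho$. If $\GCD(k,\rho)=\GCD(\ell,\rho)=g$, then lifting the
quotient of the units $\ell/g$ and $k/g$ modulo $\rho/g$ gives a unit $u$
modulo $\rho$ with $\ell\equiv uk$. So the $\GCD$-property says that
\[
f_{uk}=f_k\quad\text{for all $k$ and all $u$ coprime to $\rho$.}
\]
Since units lift, this condition does not depend on the period
(cf.\ \cite[Proposition 1.4]{dvy}).
\end{remark}

\section{Lattice points in translated polytopes}\label{sec:count}

\subsection{Notation}

A polytope $P$ is \emph{centrally symmetric} if $-P$ is a translate of $P$. It
is a \emph{zonotope} if it is a Minkowski sum of finitely many segments, up to
translation. For $\xi\in\R^d$, let $P_\xi$ be the face of $P$ on which
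$\langle\xi,\cdot\rangle$ is minimal; in particular $P_0=P$. We use freely
that $(P+Q)_\xi=P_\xi+Q_\xi$, that every nonempty face of a rational polytope
is $P_\xi$ for some $\xi\in\Q^d$, and that the graph of a polytope is
connected.

For $c\in\Q^d$, let $\den(c)$ be the least $\rho\geq 1$ with $\rho c\in\Z^d$.
For bounded $X\subset\R^d$, put $N(X)=\#(X\cap\Z^d)$. This number is unchanged
by lattice translations and by $X\mapsto-X$. We consider two conditions on a
lattice polytope $P$:
\begin{itemize}
\item[(S)] $N(-c+P)=N(c+P)$ for all $c\in\Q^d$;
\item[(G)] $N(uc+P)=N(c+P)$ for all $c\in\Q^d$ and all $u\in\Z$ coprime to
$\den(c)$.
\end{itemize}

\subsection{Centrally symmetric polytopes and zonotopes}

\begin{proposition}\label{prop:easy}
Let $P$ be a lattice polytope. If $P$ is centrally symmetric, it satisfies
{\rm(S)}. If $P$ is a zonotope, it satisfies {\rm(G)}.
\end{proposition}

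\begin{proof}
If $-P=a+P$, then $a\in\Z^d$, so $N(-c+P)=N(c-P)=N(c+P)$.

Let $P=a+\sum_{i=1}^n[0,v_i]$. After merging parallel segments, each $[0,v_i]$
is a translate of an edge of $P$. So the $v_i$, and hence $a$, are integral,
and we may take $a=0$. We use the usual deletion--contraction induction on
$n$, for all $d$ at once. For $n=0$, (G) says that $uc\in\Z^d$ if and only if
$c\in\Z^d$, which is true. For $n>0$, write $P=P'+[0,v_n]$, and choose a
lattice basis in which $v_n=me_d$ with $m\geq1$. Let $\pi$ forget the last
coordinate. A vertical lattice line that meets $c+P'$ contains exactly $m$
more lattice points of $c+P$ than of $c+P'$, and the other vertical lattice
lines miss $c+P$. Hence
\[
N(c+P)=N(c+P')+m\,N(\pi(c)+\pi(P')).
\]
Since $\den(\pi(c))$ divides $\den(c)$, both terms on the right are unchanged
by $c\mapsto uc$, by induction.
\end{proof}

\section{Translated lattice point enumerator}\label{sec:tlpe}

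\subsection{Constituents}

The next lemma is due to McMullen \cite{mc78}; see also
\cite[Theorem 3.2]{dvy}. The standard proof of Ehrhart's theorem gives it
directly.

\begin{lemma}\label{lem:poly}
For a lattice polytope $P$ and $c\in\R^d$, the function
$L_{(P,c)}(t)=N(c+tP)$ is a polynomial in $t\in\Z_{>0}$.
\end{lemma}

\begin{proof}
By triangulating, we may replace $P$ by a relatively open lattice simplex with
vertices $v_0,\dots,v_m$. Each point of $c+tP$ is uniquely
$c+\sum(\mu_i+n_i)v_i$ with $\mu_i\in(0,1]$, $n_i\in\Z_{\geq0}$ and
$\sum(\mu_i+n_i)=t$. It is a lattice point if and only if
$c+\sum\mu_iv_i\in\Z^d$. Only finitely many $\mu\in(0,1]^{m+1}$ satisfy this
condition and have $h=\sum\mu_i\in\Z$. Each contributes the number of
solutions of $\sum n_i=t-h$. For $t\geq1$ we have $t-h\geq-m$, so this number
is given by the polynomial $\binom{t-h+m}{m}$.
\end{proof}

\begin{corollary}\label{cor:dict}
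Let $P$ be a lattice polytope. Then $L_{c+P}$ is symmetric (resp.\ has the
$\GCD$-property) for all $c\in\Q^d$ if and only if $tP$ satisfies {\rm(S)}
(resp.\ {\rm(G)}) for all $t\in\Z_{>0}$.
\end{corollary}

\begin{proof}
If $t\equiv k\pmod{\den(c)}$, then $L_{c+P}(t)=N(kc+tP)$. So $\den(c)$ is a
period, and $f_k=L_{(P,kc)}$ by Lemma \ref{lem:poly}, as in
\cite[Corollary 3.4]{dvy}. Thus $f_{uk}=f_k$ means that $N(ukc+tP)=N(kc+tP)$
for all $t\geq1$. Take $u=-1$, respectively any $u$ coprime to $\den(c)$
(Remark \ref{rem:units}). The case $k=1$ gives ``only if'', and applying (S)
or (G) to the vector $kc$ gives ``if''.
\end{proof}

\subsection{Lattice points on faces}

The following lemma says that the Euler characteristic is well defined. The
proof is Hadwiger's \cite{had}; see also \cite[\S I.7]{bar}.

\begin{lemma}\label{lem:euler}
Let $(A_i)$ and $(B_j)$ be finite families of rational closed convex polyhedra
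in $\R^d$. If every point of $\Q^d$ lies in as many $A_i$ as $B_j$, then the
two families have equally many nonempty members.
\end{lemma}

\begin{proof}
Intersecting with a large cube, we may assume that all members are bounded.
We use induction on $d$, the case $d=0$ being trivial. For $y\in\Q$, let
$a(y)$ and $b(y)$ be the numbers of $A_i$ and of $B_j$ that meet the
hyperplane $x_d=y$. By induction $a(y)=b(y)$. For small rational
$\varepsilon>0$, the difference $a(y)-a(y+\varepsilon)$ counts the $A_i$ on
which $x_d$ has maximum $y$, and likewise for $b$. All these maxima are
rational, so summing over $y$ proves the claim.
\end{proof}

Here is the key step. Formula \eqref{eq:cones} below also appears in
\cite[Lemma 2.1]{fh}, and cutting cones with an affine hyperplane is the
device used to show that polarity is a valuation \cite[\S IV.1]{bar}.

\begin{proposition}\label{prop:faces}
Let $P,Q\subset\R^d$ be rational polytopes. Suppose that for each $w\in\Z^d$
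there are infinitely many $n\in\Z_{>0}$ with $N(\frac wn+P)=N(\frac wn+Q)$.
Then $N(P_\xi)=N(Q_\xi)$ for every $\xi\in\Q^d$.
\end{proposition}

\begin{proof}
For $z\in P\cap\Z^d$, consider the rational polyhedral cone
$C_z=\R_{\geq0}(z-P)$. Fix $w$ and let $n$ be large. Then no lattice point
outside $P$ lies in $\frac wn+P$. A lattice point $z\in P$ lies in
$\frac wn+P$ if and only if $w\in C_z$, by convexity. Therefore
\begin{equation}\label{eq:cones}
N(\tfrac wn+P)=\#\{z\in P\cap\Z^d\mid w\in C_z\}.
\end{equation}
The same holds for $Q$. So every $w\in\Z^d$, and by scaling every $w\in\Q^d$,
lies in as many cones of $P$ as cones of $Q$.

Intersect all these cones with $H=\{w\mid\langle\xi,w\rangle=1\}$. The cone
$C_z$ meets $H$ if and only if $\langle\xi,z\rangle>\langle\xi,x\rangle$ for
some $x\in P$, that is, if and only if $z\notin P_\xi$. Lemma \ref{lem:euler}
therefore gives
\[
N(P)-N(P_\xi)=N(Q)-N(Q_\xi).
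\]
Finally, $N(P)=N(Q)$ is the hypothesis for $w=0$.
\end{proof}

\section{Characterizing centrally symmetric polytopes}\label{sec:symm}

Both characterizations use the standard fact that translates can be recognized
from edges.

\begin{lemma}\label{lem:edges}
Let $P,Q$ be polytopes. Suppose that every edge of $P+Q$ has the form
$P_\xi+Q_\xi$ with $P_\xi$ a translate of $Q_\xi$. Then $P$ is a translate
of $Q$.
\end{lemma}

\begin{proof}
Each vertex of $P+Q$ is uniquely a sum $p+q$ with $p\in P$ and $q\in Q$, and
all vertices of $P$ and of $Q$ occur in these sums. If $P_\xi+Q_\xi$ is an edge
and $P_\xi=a+Q_\xi$, then $p-q=a$ at both of its ends. The graph of $P+Q$ is
connected, so $p-q$ is the same vector $a$ at all vertices. Hence $P=a+Q$.
\end{proof}

\begin{theorem}\label{thm:sym}
For a lattice polytope $P\subset\R^d$, the following are equivalent.
\begin{itemize}
\item[$(i)$] $P$ is centrally symmetric.
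\item[$(ii)$] $L_{c+P}$ is symmetric for all $c\in\Q^d$.
\item[$(iii)$] $P$ satisfies {\rm(S)}.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{prop:easy}, applied to all $tP$, and Corollary \ref{cor:dict}
give $(i)\Rightarrow(ii)\Rightarrow(iii)$.

Assume $(iii)$ and put $Q=-P$. Then $N(c+P)=N(-c+P)=N(c+Q)$ for all
$c\in\Q^d$. By Proposition \ref{prop:faces}, $N(P_\xi)=N(Q_\xi)$ for all
$\xi\in\Q^d$. If $P_\xi+Q_\xi$ is an edge, its two summands are lattice points
or lattice segments parallel to it. They contain equally many lattice points,
so they are translates. By Lemma \ref{lem:edges}, $P$ is a translate of $-P$.
\end{proof}

\section{Characterizing zonotopes}\label{sec:zono}

We need only the elementary criterion for zonotopes in terms of $2$-faces
(see \cite[\S3.5]{sch} or \cite[\S7.3]{zie}). For completeness, we deduce it
from Lemma \ref{lem:edges}.

\begin{lemma}\label{lem:twofaces}
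A polytope $P$ whose $2$-faces are all centrally symmetric is a zonotope.
\end{lemma}

\begin{proof}
Let $e$ be an edge of $P$, and let $\pi:P\to\pi(P)$ be the projection along
$e$. Then $e$ is the fiber over a vertex of $\pi(P)$. Suppose that $[y,y']$ is
an edge of $\pi(P)$ and the fiber over $y$ is a translate of $e$. The preimage
of $[y,y']$ is then a $2$-face, and its central symmetry exchanges the fibers
over $y$ and $y'$. By connectedness, the fiber over every vertex of $\pi(P)$ is
a translate of $e$.

Choose one edge of $P$ in each edge direction, and let $Z$ be their Minkowski
sum. Any edge $P_\xi+Z_\xi$ of $P+Z$ is parallel to exactly one chosen edge
$e$, and $\xi$ is orthogonal to $e$. So $Z_\xi$ is a translate of $e$. Also
$P_\xi$ is the fiber over a vertex of the projection of $P$ along $e$, so it
too is a translate of $e$. By Lemma \ref{lem:edges}, $P$ is a translate of $Z$.
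\end{proof}

\begin{theorem}\label{thm:zono}
For a lattice polytope $P\subset\R^d$, the following are equivalent.
\begin{itemize}
\item[$(i)$] $P$ is a zonotope.
\item[$(ii)$] $L_{c+P}$ has the $\GCD$-property for all $c\in\Q^d$.
\item[$(iii)$] $P$ satisfies {\rm(G)}.
\end{itemize}
\end{theorem}

\begin{proof}
Again Proposition \ref{prop:easy} and Corollary \ref{cor:dict} give
$(i)\Rightarrow(ii)\Rightarrow(iii)$.

Assume $(iii)$. Let $c\in\Q^d$ and $w\in\Z^d$, and let $n\geq1$ be coprime to
$\rho=\den(c)$. Choose $u\in\Z$ with
\[
u\equiv-1\pmod\rho,\qquad u\equiv1\pmod n.
\]
Then $u$ is coprime to $\rho n$, and $u(c+\frac wn)\equiv-c+\frac wn$ modulo
$\Z^d$. So (G) gives
\begin{equation}\label{eq:crt}
N(\tfrac wn+c+P)=N(\tfrac wn-c+P).
\end{equation}
Proposition \ref{prop:faces}, applied to $c+P$ and $-c+P$, shows that
$N(c+F)=N(-c+F)$ for every face $F$ of $P$. Since $c$ is arbitrary, every face
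satisfies (S), and is centrally symmetric by Theorem \ref{thm:sym}. By Lemma
\ref{lem:twofaces}, $P$ is a zonotope.
\end{proof}

\section{Discussion: rational polytopes}\label{sec:disc}

In \cite[Problem 6.7]{dvy} it is asked what happens when $P$ is only assumed
to be rational. The part on symmetry was settled in \cite{hmy}. Proposition
\ref{prop:faces} holds for rational polytopes, and it settles the part on the
$\GCD$-property. We know of no earlier answer to this part.

\begin{theorem}
Let $P\subset\R^d$ be a rational polytope. Then $L_{c+P}$ has the
$\GCD$-property for all $c\in\Q^d$ if and only if $P$ is an almost integral
zonotope.
\end{theorem}

\begin{proof}
Both conditions are invariant under rational translations. By Theorem
\ref{thm:zono}, it suffices to show that the first one forces $P$ to be almost
integral. As the graph of $P$ is connected, it is enough to show that every
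edge vector is integral. After a translation, let the edge be
$F=[0,\lambda v]$, with $v\in\Z^d$ primitive and $\lambda>0$. Choose $q\geq1$
such that $qP$ is a lattice polytope.

In the proof of Lemma \ref{lem:poly}, replace $\mu_i+n_i$ by $\mu_i+qn_i$ with
$\mu_i\in(0,q]$. Each $\mu$ now contributes $\binom{(t-h)/q+m}{m}$ if
$t\equiv h\pmod q$, and $0$ otherwise. So for each $x\in\Q^d$ there is a
polynomial $g_x$ with $g_x(t)=N(x+tP)$ for all positive $t\equiv1\pmod q$. For
$u\equiv1\pmod q$, the $u$-th constituent of $L_{x+P}$ is $g_{ux}$. If $u$ is
also coprime to $\den(x)$, then it is coprime to the period $q\den(x)$, and the
$\GCD$-property gives $g_{ux}=g_x$. At $t=1$ this reads $N(ux+P)=N(x+P)$.

Now let $c=v/\rho$ for a large prime $\rho$. For $n$ coprime to $\rho$, we can
choose $u\equiv-1\pmod\rho$ and $u\equiv1\pmod{qn}$. Taking $x=c+\frac wn$, we
obtain \eqref{eq:crt} again. Proposition \ref{prop:faces} yields
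\[
\lfloor\lambda\rfloor=N(c+F)=N(-c+F)=\lceil\lambda\rceil,
\]
so $\lambda$ is an integer.
\end{proof}

\end{document}
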